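\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Oo}{\mathcal O}
\newcommand{\meet}{\operatorname{m}}
\newcommand{\op}[1]{\textup{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Dynamic Planar Embeddings in Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic data structure for a plane graph that changes by edge insertions across faces, edge deletions, vertex cuts and joins, and flips of subgraphs attached at one or two vertices. It reports the faces shared by two given vertices. If there are none, it finds a single flip that creates one, whenever such a flip exists. Updates take $\Oo(\log n)$ amortized time, queries take $\Oo(\log n)$ worst-case time, and the space is linear. This matches the cell-probe lower bound of P\u{a}tra\c{s}cu and Demaine. The previous bound, due to Holm and Rotenberg and, without flips, to Italiano, La Poutr\'e and Rauch, was $\Oo(\log^2 n)$ worst-case time per operation. The main tool is a hierarchy of geometrically shrinking planar graphs that preserves paths of length at most two while vertices are split and merged. We also show that $\Oo(\log n)$ query time is possible together with $\Oo(\log^2 n)$ worst-case update time.
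\end{abstract}

\section{Introduction}

We study how fast a planar embedding can be maintained while both the graph and the embedding change. The embedding is given by the cyclic order of the edge ends around each vertex. The gap between two consecutive edge ends is a \emph{corner}, and it belongs to one vertex and one face. Two vertices of the same component are \emph{linkable} if they have a face in common, so that an edge between them can be added to the present embedding. The user may also \emph{flip} a subgraph that is attached to the rest at one or two vertices.

Holm and Rotenberg~\cite{HR17} support these updates in $\Oo(\log^2 n)$ time. Within the same bound they test whether two vertices are linkable, and whether one flip would make them linkable. The known lower bound is $\Omega(\log n)$, and it applies to amortized time. We close this gap for amortized time.

\subsection{Avoiding the second logarithm}

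The structure of~\cite{HR17} has two balanced hierarchies, one over a spanning tree and one over the dual tree. An operation makes $\Oo(\log n)$ changes to the first, and each of them costs $\Oo(\log n)$ in the second.

We use a single hierarchy, built on the incidence graph of vertices and faces. Linkability asks for a path of length two in this graph. We chop the edge list of each node of large degree into blocks of constant size, and pass to the next level just enough edges to preserve the short paths between these blocks. By planarity, the next level is smaller by a constant factor. To split a node, we make the place of the split a block boundary on every level. The split then changes no block below the top, and neither does a merge. Blocks are only ever refined, and each level is rebuilt before it has grown too much. This costs amortized constant time per level.

\subsection{Previous work}

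Italiano, La Poutr\'e and Rauch~\cite{ILR93} obtained $\Oo(\log^2 n)$ worst-case time for edge insertions, edge deletions and linkability in a fixed embedding. Eppstein et al.~\cite{EIT92} maintain a spanning tree and its dual tree in $\Oo(\log n)$ time, and Eppstein~\cite{Epp03} extends this to general embeddings. Neither finds a common face of two vertices. Holm and Rotenberg~\cite{HR17} added flips and the one-flip query at $\Oo(\log^2 n)$. Their structure underlies later work on dynamic planarity testing~\cite{HR20} and on biconnectivity in changeable embeddings~\cite{HHR23}. To our knowledge no $o(\log^2 n)$ bound was known for the problem, even amortized and without flips. The lower bound is due to P\u{a}tra\c{s}cu and Demaine~\cite{PD06}.

Our hierarchy draws on several older ideas. Kirkpatrick~\cite{Kir83} shrinks a planar graph geometrically by removing vertices of low degree. Brodal and Fagerberg~\cite{BF99} answer adjacency queries through orientations of bounded out-degree, and Kowalik and Kurowski~\cite{KK06} extend this to short paths in planar graphs. The amortized cost of such orientations has recently been lowered by Hiken and Wein~\cite{HW26}. These structures assume that an edge knows its endpoints. That fails here, because one insertion may split a large face in two. Holm et al.~\cite{HIKLR18} detect paths of length two in the vertex--face graph under contractions, but not under splits. Our rebuilding schedule is the binary counter of Bentley and Saxe~\cite{BS80}, and the count in Lemma~\ref{lem:sparse} is a standard one in planar kernelization. Locating a flip by projections in the dual tree, as we do in Section~\ref{sec:oneflip}, is an idea of~\cite{HR17}.

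\subsection{Results}

Let $n$ bound the number of vertices plus edges. Besides creating and removing isolated vertices, we support the operations of~\cite{HR17}:
\begin{description}[itemsep=1pt]
\item[insert$(c,c')$, remove$(e)$] Add an edge through two corners that lie on one face or in different components, or delete an edge.
\item[cut$(c,c')$, join$(c,c')$] Split a vertex through two of its corners, or identify two distinct vertices through corners that lie on one face or in different components.
\item[articulation-flip] Given two corners between a vertex $\alpha$ and a face, move the subgraph that they enclose to another corner of $\alpha$, with or without mirroring it.
\item[separation-flip] Given four corners that join two vertices to each of two faces, mirror the subgraph that they enclose.
\item[linkable$(u,v)$] Report that $u$ and $v$ are in different components, or list their common faces with the corners of $u$ and $v$ on each.
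\item[one-flip-linkable$(u,v)$] For vertices of one component with no common face, return a flip that gives them one, or report that there is none.
\end{description}

Theorem~\ref{thm:main} gives $\Oo(\log n)$ amortized time per update and $\Oo(\log n)$ worst-case time per query, which is optimal. A single update may take linear time there. Theorem~\ref{thm:worst} therefore gives a second structure, which keeps the $\Oo(\log^2 n)$ worst-case update time of~\cite{HR17} and lowers the query time to $\Oo(\log n)$.

We do not obtain $\Oo(\log n)$ \emph{worst-case} update time, and leave this open. The corresponding question for orientations of constant out-degree is open as well~\cite{DNS26}.

\subsection{Paper outline}

Section~\ref{sec:maintain} defines the hierarchy and treats linkable (Section~\ref{sec:query}), the updates (Section~\ref{sec:updates}) and flips (Section~\ref{sec:flip}). Section~\ref{sec:oneflip} treats one-flip-linkable and concludes with the main theorem. Section~\ref{sec:worst} gives the worst-case variant.

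\section{Maintaining a dynamic embedding}\label{sec:maintain}

The plane graph $G$ may have loops and parallel edges. Each component is drawn on its own sphere, so every face belongs to one component. An isolated vertex has one corner. Vertices, edges and corners are specified by pointers.

\subsection{Corners and the radial graph}

The \emph{radial graph} $R$ has a \emph{node} for each vertex and each face of $G$, and an edge for each corner. It is a plane bipartite multigraph with $\Oo(n)$ edges. The common faces of $u$ and $v$ are their common neighbors in $R$.

A \emph{dart} at a node $x$ is the end at $x$ of an edge of $R$, and it \emph{leads to} the other endpoint. The cyclic order of the darts at $x$ is its \emph{rotation}. A \emph{splice} cuts rotations in $\Oo(1)$ places and reconnects the pieces into new rotations, so that the result is again plane and bipartite. It may thus split and merge nodes.

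\begin{observation}\label{obs:splice}
Each of insert, remove, cut and join changes $R$ by creating $\Oo(1)$ isolated edges, performing one splice, and removing $\Oo(1)$ isolated edges.
\end{observation}

Indeed, each of them creates and destroys $\Oo(1)$ corners, and only $\Oo(1)$ other corners get a new neighbor around their vertex or face.

If $T$ is a spanning tree of a component, then the duals of its non-tree edges form a spanning tree $T^*$ of the dual graph, the \emph{cotree}. The \emph{meet} of three nodes in a tree is the node common to the three paths between them. We write $\meet$ for meets in $T$ and $\meet^*$ for meets in $T^*$. We use the following known tools.

\begin{lemma}[\cite{EIT92,AHLT05}]\label{lem:tools}
Under insert, remove, cut and join, we can maintain a tree and cotree for each component in linear space and $\Oo(\log n)$ time per update, so that the following take $\Oo(\log n)$ worst-case time: testing connectivity; finding a meet, or the first edge on a path, in $T$ or $T^*$; finding the node of a dart; and finding the cyclic order of three darts at a node.
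\end{lemma}

Here each rotation is kept in a balanced search tree. In $T$ and $T^*$, each node is expanded into a path that follows its rotation. An update is then a constant number of links and cuts~\cite{EIT92}, and top trees~\cite{AHLT05} support these along with the path queries.

\subsection{The block hierarchy}\label{sec:hierarchy}

Let $b=256$ and $L=\lceil\log_2 n\rceil$.

\begin{definition}
A \emph{block hierarchy} consists of edge sets $E(R)=E_0\supseteq E_1\supseteq\dots\supseteq E_L$ and, for each node $x$ and level $i\le L$, a cyclic list $x_i$ of \emph{items}, subject to the following.
\begin{itemize}[itemsep=1pt]
\item Each node $x$ has a number $\ell(x)\le L$. It is \emph{active} on the levels below $\ell(x)$ and \emph{passive} on the others.
\item Each nonempty list is partitioned into intervals called \emph{blocks}, each with a first item. A block is active or passive according to its node. A passive block is the whole list.
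\item The list $x_0$ is the rotation of $x$. To obtain $x_{i+1}$ from $x_i$, put a new \emph{marker} in front of each active block, and then keep only these markers and the darts of edges in $E_{i+1}$.
\end{itemize}
\end{definition}

Each item points to its block and to its copies on adjacent levels, each marker is linked with the block it stands for, and the two darts of an edge are linked. Following markers from any dart of $x$, we reach the passive block $x_{\ell(x)}$ in $\Oo(L)$ time. This \emph{identifies} $x$.

Let $\Gamma_i$ be the multigraph whose nodes are the blocks of level $i$ and whose edges are $E_i$. It is planar, since it arises from a subgraph of $R$ by splitting nodes along intervals of their rotations. For a passive block $Z$, let $N(Z)$ be the set of its active neighbors in $\Gamma_i$. Some passive blocks are \emph{selected}. A pair of blocks is \emph{relevant} if one is active and the other is active or selected. We maintain these invariants, the first three for every $i<L$.
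\begin{enumerate}[label=(I\arabic*),itemsep=1pt]
\item Every block of level $i$ has at most $b$ items.
\item Every passive block with $|N(Z)|\ge3$ is selected. For each two-element set that occurs as $N(Z)$, exactly one block with this set is selected. No other block is selected.
\item For each relevant pair that is adjacent in $\Gamma_i$, exactly one edge between the two blocks is in $E_{i+1}$. No other edge is in $E_{i+1}$.
\item Level $L$ has $\Oo(1)$ items.
\end{enumerate}

Let $s_i$ be the number of items and $a_i$ the number of active blocks on level $i$.

\begin{lemma}\label{lem:sparse}
If \op{(I2)} and \op{(I3)} hold on level $i$, then $s_{i+1}\le31a_i$.
\end{lemma}
\begin{proof}
The edges of $E_{i+1}$ form a simple planar subgraph of $\Gamma_i$, in which a selected block $Z$ has neighborhood exactly $N(Z)$. At most $3a_i$ of them join two active blocks.

The selected blocks of degree two have distinct neighborhoods. Replacing each by an edge gives a simple planar graph on the active blocks, so they account for at most $6a_i$ edges.

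Suppose there are $d$ other selected blocks, with $k$ edges in total. These edges form a simple bipartite planar graph, so $3d\le k\le2(a_i+d)$. Hence $d\le2a_i$ and $k\le6a_i$.

Thus $|E_{i+1}|\le15a_i$, and level $i+1$ has at most $30a_i$ darts and $a_i$ markers.
\end{proof}

\subsection{Linkable query}\label{sec:query}

Fix distinct nodes $x,y$ and let $h=\min\{\ell(x),\ell(y)\}$. If one is a vertex and the other a face, a \emph{link} is an edge between them. Otherwise a link is a common neighbor. For $i\le h$, let $\Lambda_i$ be the set of links in the subgraph with edge set $E_i$. So $\Lambda_0\supseteq\dots\supseteq\Lambda_h$, and $\Lambda_0$ is the set that we want.

\begin{lemma}\label{lem:twin}
Let $i<h$ and $\lambda\in\Lambda_i\setminus\Lambda_{i+1}$. There are level-$i$ blocks $P$ of $x$ and $Q$ of $y$, and a link $\lambda'\in\Lambda_{i+1}$, the \emph{twin} of $\lambda$, such that one of the following holds.
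\begin{enumerate}[label=\op{(\alph*)},itemsep=1pt]
\item Both links are edges between $P$ and $Q$.
\item Both links are passive nodes, and their blocks have $N=\{P,Q\}$. The block of $\lambda'$ is selected and that of $\lambda$ is not.
\end{enumerate}
In particular, $\Lambda_h$ is empty only if $\Lambda_0$ is.
\end{lemma}
\begin{proof}
Both $x$ and $y$ are active on level $i$, so for edges the claim is (I3). Let $\lambda$ be a node. If it were active or its block were selected, (I3) would keep an edge from it to $x$ and one to $y$. So it has an unselected passive block $Z$. The set $N(Z)$ contains a block $P$ of $x$ and a block $Q$ of $y$, and by (I2) it contains nothing else. The selected block with the same set keeps edges to $P$ and $Q$, and its node is $\lambda'$.
\end{proof}

\begin{lemma}\label{lem:top}
The set $\Lambda_h$ has $\Oo(1)$ members. In $\Oo(\log n)$ time we can find them, each with a corresponding $x$--$y$ path in $E_h$.
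\end{lemma}
\begin{proof}
By symmetry let $\ell(x)=h$. Then $x_h$ has $\Oo(1)$ items, and we identify the nodes that its darts lead to. This settles the case where links are edges.

Otherwise, for each node $z$ found, we look for an edge of $E_h$ between $z$ and $y$. If $z$ is passive on level $h$, we scan its block and identify the far ends. If not, then $\min\{\ell(z),\ell(y)\}\ge h$. In that case the edge version of this lemma, applied to $z$ and $y$, returns an edge of $E_h$ whenever they are adjacent.
\end{proof}

This already decides linkability and gives one place for the new edge. The one-flip query also needs the links nearest to a given corner.

\begin{lemma}\label{lem:search}
Let $c$ be a dart at $x$, and order the darts at $x$ along the rotation, starting with $c$. In $\Oo(\log n)$ time we can find the first and the last dart that leads to $y$. The same holds for darts that lead to a neighbor of $y$, and we also get an edge from that neighbor to $y$.
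\end{lemma}
\begin{proof}
Fix an $x$--$y$ path $w(\lambda)$ for each link. For $\lambda\in\Lambda_h$, take the path from Lemma~\ref{lem:top}. For $\lambda\in\Lambda_i\setminus\Lambda_{i+1}$, take its first darts in the blocks $P$ and $Q$ of Lemma~\ref{lem:twin}. These paths are internally disjoint. By planarity, their cyclic order around $y$ is the reverse of their cyclic order around $x$. Order the links by the darts of their paths at $x$, and let $p_i$ and $q_i$ be the first and last link in $\Lambda_i$. We compute $p_i,q_i$ for $i=h,\dots,0$.

For comparisons, first compute items $c_i$ of $x_i$ as follows. Let $c_0=c$. Let $c_{i+1}$ be the first dart of $E_{i+1}$ at or after $c_i$ in its block, or the marker of the next block if there is no such dart. The darts of $E_i$ have the same order from $c_i$ in $x_i$ as from $c$ in $x_0$. To order $\Lambda_h$ we use Lemma~\ref{lem:tools}.

Suppose that $\lambda\in\Lambda_i$ precedes $p_{i+1}$ or follows $q_{i+1}$. In the cyclic order, $\lambda$ then lies in the open gap from $q_{i+1}$ to $p_{i+1}$, and its twin $\lambda'$ lies outside this gap. The block $P$ is an interval containing darts of both $w(\lambda)$ and $w(\lambda')$. It therefore contains a dart of $w(p_{i+1})$ or $w(q_{i+1})$. The same holds for $Q$, since the order at $y$ is the reverse one.

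So we find every such $\lambda$ by inspecting the at most two blocks of $x$ and two blocks of $y$ met by these two paths, together with their passive neighbors. The blocks are intervals, and we know the cyclic order of $c_i$ and the darts of $w(p_{i+1})$ and $w(q_{i+1})$. Hence we can order the candidates and obtain $p_i,q_i$ in constant time.

If links are edges, $p_0$ and $q_0$ are the answer. Otherwise, let $d$ be the first or the last dart leading to a common neighbor, say $z$. We claim that $z\in\{p_0,q_0\}$. If not, then $d$ and the dart of $w(z)$ alternate around $x$ with the darts of $w(p_0)$ and $w(q_0)$. The two edges from $x$ to $z$ then form a cycle that separates $p_0$ from $q_0$. This is impossible, since the path $p_0,y,q_0$ avoids the cycle. We therefore find $d$ by running the edge version from $c$ for the two nodes $p_0$ and $q_0$.
\end{proof}

To list all links, we store the twin relation. Every edge has two doubly linked lists of \emph{children}, shared between all levels, and each entry records its level. On each level $i<L$:
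\begin{itemize}[itemsep=1pt]
\item An edge of $E_i\setminus E_{i+1}$ that joins a relevant pair is an \emph{edge child} of the edge of $E_{i+1}$ joining that pair.
\item An unselected block with $|N(Z)|=2$ is a \emph{block child} of both $E_{i+1}$-edges of the selected block with the same set.
\end{itemize}
By (I1), an edge has $\Oo(1)$ children per level.

\begin{lemma}\label{lem:list}
We can list the links of $x$ and $y$, and for each common neighbor its edges to $x$ and $y$, spending $\Oo(\log n+k)$ time on the first $k$ outputs.
\end{lemma}
\begin{proof}
For edges, start with $\Lambda_h$ and report edge children of level below $h$ by depth-first search. Lemma~\ref{lem:twin} shows that every link is reached exactly once. Only the members of $\Lambda_h$ can have children of level $h$ or more, so skipping those costs $\Oo(L)$.

For common neighbors, do the same with the block children of the edge of $w(z)$ at $x$. Suppose that this edge has a block child of level $i<h$, or that $z$ is a twin on level $i$. Then the block of $z$ is selected on level $i$ and has exactly two edges in $E_{i+1}$, which must be those of $w(z)$. So the children that we read are exactly the links whose twin is $z$.

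It remains to list the edges from each $z$ to $x$; those to $y$ are symmetric. For $z\in\Lambda_h$, use the edge version. For $z\in\Lambda_j\setminus\Lambda_{j+1}$, its edges to $x$ in $E_j$ are those that end in $P$, and we find them by scanning its block. On each lower level the blocks of $z$ are active or selected. Thus the remaining edges between $z$ and $x$ are the descendants of these edges through edge children.
\end{proof}

\subsection{Updates}\label{sec:updates}

We implement the three changes of Observation~\ref{obs:splice}, and in this section call each of them an update. A new isolated edge gets two passive blocks on level $0$, which violates no invariant. A removed isolated edge is simply left in place until level $0$ is next rebuilt. Only splices need work.

\subsubsection{Refining a level}

A \emph{refinement} of level $i$ is a sequence of changes of three kinds: inserting new items into blocks or into new passive lists, making a passive node active, and splitting an active block into intervals. The point of (I2) and (I3) is that a refinement never forces us to take anything back.

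\begin{lemma}\label{lem:refine}
Suppose that \op{(I2)} and \op{(I3)} hold on level $i$, and that this level is then refined so that \op{(I1)} holds. We can restore \op{(I2)} and \op{(I3)} just by selecting more blocks and adding edges to $E_{i+1}$. Including the child lists, this takes constant time per new or changed block.
\end{lemma}
\begin{proof}
Two old items that now share a block did so before, and active nodes stay active. Let $Z$ be a selected block that is still passive. Old edges from $Z$ to distinct active blocks still end in distinct active blocks, so $|N(Z)|\ge2$ continues to hold.

Suppose that two selected blocks now have the same set $\{P,Q\}$. Then each had exactly two active neighbors before, and its old edges to them now end in $P$ and in $Q$. Old edges that now end in one block did so before. Hence the two old sets were equal, contradicting (I2).

Likewise, every edge of $E_{i+1}$ still joins a relevant pair, and no two of them join the same pair. So the only possible violations are a missing selection and a missing edge. These, and all changes to the child lists, lie within constant distance in $\Gamma_i$ of a new or changed block. By (I1), $\Gamma_i$ has bounded degree, so we can inspect and repair those neighborhoods directly.
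\end{proof}

\subsubsection{Splicing}

Let $C_0$ be the set of darts in front of which the splice cuts. We make one \emph{pass} through the levels $i=0,\dots,L-1$, with three steps on each.
\begin{enumerate}[itemsep=1pt]
\item For every block with $s>b$ items, make its node active and split the block into $\lceil s/b\rceil$ blocks whose sizes differ by at most one.
\item For every $c\in C_i$, make its node active and, if necessary, split its block so that $c$ is a first item. Let $C_{i+1}$ consist of the markers of the blocks that start with these items.
\item Restore (I2) and (I3) by Lemma~\ref{lem:refine}.
\end{enumerate}
The steps add markers and darts to level $i+1$. Each new item joins the block of its predecessor, or starts a new passive list. We find the predecessors by scanning the affected blocks of level $i$. Thus level $i+1$ is only refined.

A node activated on level $i+1$ is already active on level $i$. In Step~2 this holds because it has a marker. In Step~1 it holds because the list of a node that is passive on level $i$ has at most $b$ items on both levels.

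After the pass, we cut the lists of each level $i$ in front of the items of $C_i$ and reconnect the pieces as the splice prescribes. On a level $i<L$, every piece is a union of whole active blocks, and it gives rise to the corresponding piece of level $i+1$. So the new lists conform to the definition, $\Gamma_i$ is unchanged, and (I1)--(I3) still hold. On level $L$, we make each resulting list one block.

\subsubsection{Rebuilding}

To \emph{rebuild} level $i$, keep its lists but discard its blocks, its child entries, and all higher levels. Make every node passive from level $i$ on. Then (I2) and (I3) hold trivially, and we run a pass from level $i$ with $C_i=\emptyset$. When rebuilding level $0$, we first drop the removed edges. The initial structure is built in the same way.

After the $t$-th update we rebuild the lowest level $i\ge0$ for which $2^{L-i}$ divides $t$. An \emph{epoch} of level $i$ runs from one rebuilding of a level at most $i$ to the next. It contains at most $2^{L-i}$ updates.

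\begin{lemma}\label{lem:time}
At all times $s_i=\Oo(2^{L-i})$. In particular, \op{(I4)} holds and the space is $\Oo(n)$. Initialization and $m$ updates take $\Oo(n+m\log n)$ time.
\end{lemma}
\begin{proof}
Step~1 creates only blocks with at least $b/2$ items. Step~2 adds at most two smaller active blocks per item of $C_i$, and blocks shrink in no other way. So for a constant $\delta$ we have $a_i\le 2s_i/b+\delta2^{L-i}$. By Lemma~\ref{lem:sparse},
\[
 s_{i+1}\le \frac{62}{256}\,s_i+31\delta\,2^{L-i}\le\frac{s_i}{4}+31\delta\,2^{L-i}.
\]
Level $0$ holds $\Oo(n)$ present edges and at most $2^L$ removed ones. Choose a constant $\kappa\ge124\delta$ with $s_0\le\kappa2^L$. Induction gives $s_i\le\kappa2^{L-i}$.

Within an epoch of level $i$, no item of that level is deleted and the number of its active blocks never falls. Splitting a block in Step~1 takes time linear in its size, which is constant per new block. Each block charged in Lemma~\ref{lem:refine} has received an item, is new, or was touched in Step~2. So the work on level $i$ is constant per inserted item, per new active block, and per update. Over an epoch this is $\Oo(2^{L-i})$, including the cost of discarding the level at the end.

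A sequence of $m$ updates meets at most $m/2^{L-i}+1$ epochs of level $i$. Summing over the levels gives $\Oo(mL+2^L)$.
\end{proof}

\subsection{Flip}\label{sec:flip}

A splice cannot mirror a subgraph. We avoid the need by storing the mirror image in advance.

\begin{lemma}\label{lem:flip}
Both kinds of flip can be supported within the same time and space bounds.
\end{lemma}
\begin{proof}
Store every component together with its mirror image, and link the two copies of each vertex, edge and corner. One copy of each component is flagged as current, at the root of its top tree. In $\Oo(\log n)$ time we can tell which copy of a given object is current. Queries use that copy. An insert, remove, cut or join is applied to both copies.

For a flip, detach the flipped part by one or two cuts, in both copies. If the part is not to be mirrored, join it back at its new place in each copy. If it is, exchange the two detached parts and join each to the remainder of the other copy. The component containing the current remainder is flagged as current. In all, this is a constant number of cuts and joins of plane graphs.
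\end{proof}

\section{One-flip linkable query}\label{sec:oneflip}

Let $u$ and $v$ be vertices of one component with no common face. We draw $G$, its dual and $R$ together in the usual way. A cycle of $R$ is then a closed curve that meets $G$ and its dual only at its own nodes. Its \emph{sides} are the two open discs that it bounds. An articulation flip acts on a side of a cycle of length two, and a separation flip on a side of a cycle of length four.

\begin{definition}
A pair $(f,g)$ of faces is \emph{good} if $f$ is incident with $u$, $g$ is incident with $v$, and some cycle $\gamma$ of $R$ separates $u$ from $v$ and satisfies one of the following.
\begin{itemize}[itemsep=1pt]
\item It has length four and passes through $f$ and $g$.
\item It has length two, passes through one of $f,g$, and its vertex is incident with the other.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
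One flip can make $u$ and $v$ linkable if and only if there is a good pair. The flip is the one along $\gamma$; in the second case it moves into a corner of the other face.
\end{lemma}
\begin{proof}
Consider a flip along a cycle with sides $A$ and $B$. For a face $f$ on the cycle, let $f_A$ and $f_B$ be its sets of vertices in the closures of the two sides.

A separation flip at the faces $f,g$ replaces them by faces with vertex sets $f_A\cup g_B$ and $g_A\cup f_B$. An articulation flip that moves $A$ from $f$ into a face $g\ne f$ replaces them by $f_B$ and $f_A\cup g$. Moving $A$ within $f$ changes no vertex set. All other faces keep their vertex sets.

So $u$ and $v$ become linkable exactly when one lies on $f$, the other lies on $g$, and they are on opposite sides. Neither can be on the cycle, since its vertices are incident with both $f$ and $g$.
\end{proof}

\subsection{Finding the faces}

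For an edge $e$ of $T$, let $Q(e)$ be the cotree path between the faces of $e$. For a non-tree edge $d$, let $C(d)$ be its fundamental cycle. We identify edges with their duals and use three standard facts.
\begin{enumerate}[label=(F\arabic*),itemsep=1pt]
\item $C(d)$ separates two faces if and only if $d$ is on the cotree path between them.
\item $d$ is on $Q(e)$ if and only if $e$ is on $C(d)$.
\item A face incident with both components of $T-e$ lies on $Q(e)$.
\end{enumerate}
The second follows from the first, and the third holds because the boundary of the face contains an edge between the two components.

\begin{lemma}\label{lem:faces}
In $\Oo(\log n)$ time we can compute $\Oo(1)$ pairs of faces that include a good pair, if one exists.
\end{lemma}
\begin{proof}
We show that some good pair is obtained from $u$ and $v$ in a bounded number of steps. Each step takes a meet, the first edge on a path, an endpoint or face of an edge, or a common face of two vertices, and costs $\Oo(\log n)$. The algorithm tries all the cases and choices below, also with $u$ and $v$ exchanged, and discards those in which a step is undefined.

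Let $(f,g)$ be good, with cycle $\gamma$. Let $A$ be the side containing $u$ and $B$ the side containing $v$. Let $e_u$ and $e_v$ be the first and last edge on the $T$-path from $u$ to $v$, with faces $u_1,u_2$ and $v_1,v_2$. This path passes through a vertex of $\gamma$, which is incident with both $f$ and $g$. By (F3),
\[
 f\in Q(e_u)\qquad\text{and}\qquad g\in Q(e_v).
\]
Let $\Pi$ be the cotree path from $f$ to $g$. Since $g\in Q(e_v)$, the first edge of $\Pi$ is the first edge from $f$ towards $v_1$ or towards $v_2$. So it can be found once $f$ is known.

\smallskip\noindent\emph{Case 1: $\gamma$ has length two.}
By symmetry, let it pass through $f$ and a vertex $\alpha$. A cotree path can change sides only at $f$. Hence $Q(e_u)$ lies in $A\cup\{f\}$. As $v_1\in B$, we get $f=\meet^*(u_1,u_2,v_1)$.

Let $d=xy$ be the first edge of $\Pi$. It lies in $B$, so $C(d)$ lies in $B\cup\{\alpha\}$. This cycle separates $f$ from $g$, so it contains $\alpha$, which is incident with both. Therefore $\alpha=\meet(u,x,y)$. Any common face $g'$ of $\alpha$ and $v$ gives a good pair $(f,g')$.

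\smallskip\noindent\emph{Case 2: $\gamma$ has length four,} with vertices $\alpha$ and $\beta$.
The path $\Pi$ lies in one side, by symmetry in $B$. For any edge $d$ of $\Pi$, the cycle $C(d)$ separates $f$ from $g$. It therefore consists of two $\alpha$--$\beta$ paths, one in each side. The one in $A$ avoids $d$, so it is the $T$-path $S$ from $\alpha$ to $\beta$.

The path $S$ divides $A$ into an open region $A_f$ bordering $f$ and an open region $A_g$ bordering $g$. No cotree edge crosses $S$. So a cotree path can leave $A_f$ only through $f$, and $A_g$ only through $g$. In particular, $Q(e_v)$ lies in $B\cup\{f,g\}$. Every edge of $S$ has a face $h$ in $A_g\cup\{g\}$, and for this face
\begin{equation}\label{eq:g}
 g=\meet^*(h,v_1,v_2).
\end{equation}

\smallskip\noindent\emph{Case 2a: $u\notin S$.}
Since $u$ is incident with $f$, it lies in $A_f$. Then $Q(e_u)$ lies in $A_f\cup\{f\}$, and $f=\meet^*(u_1,u_2,v_1)$. Let $d=xy$ be the first edge of $\Pi$. The $T$-path from $u$ to $C(d)$ first meets this cycle on $S$, at the vertex $u'=\meet(u,x,y)$. The first edge from $u'$ towards $x$ or towards $y$ belongs to $S$. Now \eqref{eq:g} gives $g$.

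\smallskip\noindent\emph{Case 2b: $u\in S$.}
Then $e_u$ is an edge of $S$, and \eqref{eq:g} gives $g$ from one of its faces. Its other face lies in $A_f\cup\{f\}$, so the first edge from $g$ towards that face is an edge $d=xy$ of $\Pi$. The first edges from $u$ towards $x$ and $y$ are the two edges $e,e'$ of $S$ at $u$. Let $k,k'$ be their faces in $A_f\cup\{f\}$. We claim that $f=\meet^*(k,k',g)$.

The paths from $g$ to $k$ and to $k'$ both pass through $f$. If the claim fails, they continue from $f$ along a common edge $d'$. The path $Q(e)$ joins $k$ to a face in $A_g\cup\{g\}$, so it contains $d'$. Likewise $Q(e')$ contains $d'$. By (F2), $C(d')$ uses both $e$ and $e'$. So the corners of $u$ between $e$ and $e'$ that face $A_f$ all lie on one side of $C(d')$. They include a corner of $k$ and a corner of $f$. This contradicts (F1), as $d'$ is on the cotree path from $f$ to $k$.
\end{proof}

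\subsection{Finding the corners}

\begin{lemma}\label{lem:corners}
Given faces $f$ and $g$, in $\Oo(\log n)$ time we can either find a flip that makes $u$ and $v$ linkable or conclude that $(f,g)$ is not good.
\end{lemma}
\begin{proof}
Find a corner $c$ between $u$ and $f$ and a corner between $v$ and $g$, and check that $f$ and $g$ have a common vertex. If any of this fails, the pair is not good.

By Lemma~\ref{lem:search}, find the corners $c_1,c_2$ of $f$ nearest to $c$ in the two directions whose vertices are incident with $g$. We also get corners $c_1',c_2'$ of $g$ at the same vertices. If the two vertices differ, our candidate is the cycle $c_1,c_1',c_2',c_2$. If they coincide and $c_1\ne c_2$, it is the cycle $c_1,c_2$, with target corner $c_1'$. Compute a second candidate with the roles of $(u,f)$ and $(v,g)$ exchanged.

We test whether a candidate separates $u$ from $v$ by a constant number of cyclic-order comparisons. For the first candidate, $u$ lies on the side into which $c$ leaves $f$. The vertex $v$ lies on the side into which its corner leaves $g$ or, for a cycle of length two, on the side of $c_1'$. A separating candidate gives a flip by Lemma~\ref{lem:good}.

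It remains to show that a candidate succeeds if $(f,g)$ is good. Let $H$ be the subgraph of $R$ formed by all corners between $\{f,g\}$ and their $r\ge1$ common vertices. It is $K_{2,r}$ with each edge replaced by a bundle of parallel edges. Two parallel edges of $H$ have all other nodes of $H$ on one side, since those nodes are connected without them. So each face of $H$ is a digon within a bundle or one of $r$ other faces. However we choose one edge per bundle, these $r$ faces lie in distinct faces of the resulting $K_{2,r}$.

Since $\gamma\subseteq H$, the vertices $u$ and $v$ lie in different faces $F_u$ and $F_v$ of $H$. The face $F_u$ is bounded at $f$ by $c_1$ and $c_2$. If $F_u$ is a digon, it is bounded by the first candidate, which thus succeeds. If $F_v$ is a digon, the second candidate succeeds. Otherwise $r\ge2$, and $c_1,c_2$ lead to different vertices. Choose the $K_{2,r}$ so that it contains $c_1,c_1',c_2,c_2'$. The first candidate bounds the face of this $K_{2,r}$ that contains $F_u$, while $F_v$ lies in another face. So it succeeds.
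\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
A plane graph with at most $n$ vertices and edges can be maintained deterministically in $\Oo(n)$ space under insert, remove, cut, join, articulation-flip and separation-flip, with the following bounds.
\begin{enumerate}[itemsep=1pt]
\item Initialization and any $m$ updates take $\Oo(n+m\log n)$ time.
\item The query linkable takes $\Oo(\log n)$ worst-case time, plus $\Oo(k)$ to list $k$ answers.
\item The query one-flip-linkable takes $\Oo(\log n)$ worst-case time.
\end{enumerate}
In the cell-probe model with $\Oo(\log n)$-bit cells, no data structure supports insert, remove and linkable in $o(\log n)$ amortized time per operation.
\end{theorem}
\begin{proof}
The first item follows from Observation~\ref{obs:splice} and Lemmas~\ref{lem:tools}, \ref{lem:time} and~\ref{lem:flip}. The second follows from Lemmas~\ref{lem:tools} and~\ref{lem:list}. For the third, apply Lemma~\ref{lem:corners} to each pair from Lemma~\ref{lem:faces}; this is correct by Lemma~\ref{lem:good}.

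P\u{a}tra\c{s}cu and Demaine~\cite{PD06} prove that dynamic connectivity needs $\Omega(\log n)$ amortized time per operation in this model, even if the graph is always a disjoint union of paths. In such a graph an end of a path has just one corner, so the insertions translate directly. Two vertices have a common face exactly when they are connected.
\end{proof}

\section{Worst-case updates}\label{sec:worst}

The queries of~\cite{HR17} can be made logarithmic without giving up its worst-case update bound. We use the following properties of that structure~\cite[Sections 2 and 3]{HR17}.

Each component has a spanning tree $T$, represented by a top tree of height $\Oo(\log n)$. Every vertex $w$ that is not exposed stops being a boundary vertex at one cluster $C_w$, and these clusters are distinct. Let $S(w)$ be the set of corners at the non-boundary vertices of $C_w$. It forms at most two segments of the Euler tour around $T$. The \emph{deactivation count} of a corner is the number of sets $S(w)$ that contain it. The counts are stored in a top tree over the cotree, where reading a count, or adding a number to the counts of a segment, takes $\Oo(\log n)$ time.

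To \emph{mark} one or two vertices is to make the counts of their corners zero and all other counts positive. In~\cite{HR17} this is done by exposing the vertices, at a cost of $\Oo(\log^2 n)$. Each query uses $\Oo(1)$ markings, in this structure or in its copy for the dual graph, and $\Oo(1)$ queries of the kind in Lemma~\ref{lem:tools}. The rest of the query takes $\Oo(\log n)$ time, plus the size of the output. So it suffices to mark without exposing.

\begin{lemma}\label{lem:mark}
One or two vertices can be marked, and the marking undone, in $\Oo(\log n)$ worst-case time.
\end{lemma}
\begin{proof}
End every update by exposing a single vertex $r$ in each affected component. Let $S(r)$ be the set of all corners of the component, and begin a marking by adding $1$ to all their counts. Now every vertex $w$ has a set $S(w)$, and every count is positive.

Suppose that $S(w)$ contains a corner of a vertex $w'\ne w$. Then either $w=r$ or $C_{w'}$ is a proper descendant of $C_w$. In both cases $S(w')\subset S(w)$, and $S(w')$ contains no corner of $w$. It follows that the corners of $w$ all have the same count, and that every other corner in $S(w)$ has a larger count.

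Name the given vertices $u,v$ so that $S(v)$ contains no corner of $u$. Find $S(u)$ and $S(v)$ by walking up the top tree. Subtract the count of $u$'s corners throughout $S(u)$. These corners now have count zero, and all others are positive. The set $S(v)$ is contained in $S(u)$ or disjoint from it, so the corners of $v$ are still the minima in $S(v)$. Subtract their present count throughout $S(v)$. This completes the marking with $\Oo(1)$ segment additions, which we reverse to undo it.
\end{proof}

\begin{theorem}\label{thm:worst}
The operations of Theorem~\ref{thm:main} can be supported deterministically with $\Oo(\log^2 n)$ worst-case time per update and $\Oo(\log n)$ worst-case time per query, plus the size of the output.
\end{theorem}
\begin{proof}
Use the structure of~\cite{HR17} with Lemma~\ref{lem:mark} for marking, and answer path queries by Lemma~\ref{lem:tools} on separate copies of its trees.
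\end{proof}

\end{document}
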